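\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Radial exploration and SLE$_6$: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang proved that the radial exploration process on the hexagonal lattice converges, as a curve, to radial SLE$_6$ in every Jordan domain. We deduce this theorem directly from the Cardy--Smirnov formula. The only other facts about percolation that we use are the Russo--Seymour--Welsh bound and the BK inequality. In particular, the proof needs no convergence theorem for the chordal process, no tightness theorem for curves, no multi-arm exponent and no locality property of SLE$_6$.
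\end{abstract}

\maketitle

\section{Introduction}
Schramm \cite{Sch00} identified chordal SLE$_6$ as the only possible conformally invariant limit of a percolation interface. Smirnov \cite{Smi01} established Cardy's formula for site percolation on the triangular lattice and described how convergence of the interface follows. Full proofs of that convergence can be found in \cite{CN07} and \cite{Wer07}.

Werner \cite{Wer07} sketched the corresponding result for an exploration aimed at an interior point, and Jiang \cite{Jia17} proved it for the following process. Let $D$ be a bounded Jordan domain, $a\in\partial D$ and $b\in D$. Tile the plane by closed hexagons of side $\delta$, and let $D_\delta$ be the largest connected union of hexagons contained in $D$. The midpoints of the edges are called \textit{mid-edges}. Choose $b_\delta$ nearest to $b$ among the mid-edges in $D_\delta$. Choose $a_\delta$ nearest to $a$ among the mid-edges outside $D_\delta$ whose edge has an endpoint in $D_\delta$. As $\delta\downarrow0$, the sets $D_\delta$ eventually contain any compact subset of $D$, and $a_\delta\to a$, $b_\delta\to b$.

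\begin{definition}
The \textit{radial exploration process} $\gamma_\delta$ starts at $a_\delta$, follows a half-edge into $D_\delta$, and then moves along the edges of $D_\delta$ until it reaches $b_\delta$. At each vertex it chooses uniformly among the steps after which it can still be completed to a self-avoiding path ending at $b_\delta$. It is at mid-edges at integer times and at vertices at half-integer times.
\end{definition}

We give a new proof of the main theorem of \cite{Jia17}.

\begin{theorem}\label{thm1}
For every Jordan domain $D$, the law of $\gamma_\delta$ converges weakly as $\delta\downarrow0$ to the law of radial SLE$_6$ in $D$ from $a$ to $b$. The convergence is with respect to the uniform metric \eqref{eq:metric} on curves modulo reparametrization.
\end{theorem}

The proof in \cite{Jia17} splits $\gamma_\delta$ into chordal explorations of nested random domains. It relies on the chordal theorem of \cite{CN07}, on the results of \cite{CN06} about random domains and their boundaries, on the tightness theorem of \cite{AB99}, on six-arm and boundary three-arm estimates, and on the locality of SLE$_6$. A case analysis then shows that the domains shrink. Another possible route is the general precompactness theory of Kemppainen and Smirnov \cite{KS17}, adapted to an interior target. The proof below uses none of these results.

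We make two observations about the unexplored region around $b_\delta$. First, a single Taylor expansion of Cardy's formula identifies its radial driving function. Second, a loop drawn in the complement of the past surrounds only unexplored hexagons. So if the walk leaves a short arc and later comes back to it, there is a long monochromatic path in fresh percolation. This one-arm bound keeps the walk out of deep fjords, whether they lie in the bulk or along $\partial D$, and it also controls the end of the walk. The discrete domains only have to converge in the Carath\'eodory sense, and this follows from convergence of the driving function.

\begin{remark}
Several ideas are borrowed. Treating the driving function first, through mesoscopic increments, is the method of Lawler, Schramm and Werner \cite{LSW04}. Using crossing probabilities as martingales is due to Smirnov \cite{Smi06}. The loop configurations of Section \ref{seccol} are those of Khristoforov and Smirnov \cite{KS21}, and counting them recovers the path weights of \cite{Jia17}. Lemma \ref{lempieces} is a single-scale form of an argument of \cite{AB99}. Lemma \ref{lemreturn} takes the place of the unforced crossing condition of \cite{KS17}, and the union bound over pairs of arcs in Proposition \ref{proptip} comes from Section 3.4 of that paper. That proposition controls a variant of the tip structure modulus, which was used to pass from driving functions to curves in \cite{JV15} and \cite{BR24}. We prove everything that we need from these arguments.
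\end{remark}

Section \ref{secpre} states the background results. Section \ref{seccol} relates the walk to percolation and derives two estimates. Section \ref{secconv} proves Theorem \ref{thm1}.

\section{Preliminaries}\label{secpre}

\subsection{Curves}
The distance between two curves is
\begin{equation}\label{eq:metric}
d(\gamma_1,\gamma_2):=\inf\sup_{t\in[0,1]}|\gamma_1(t)-\gamma_2(t)|,
\end{equation}
the infimum being taken over their monotone parametrizations by $[0,1]$. We write $B(x,r)$ for an open disk and $\mathbb D=B(0,1)$.

We will use Janiszewski's theorem \cite[Chapter 1]{Pom92}: if two closed subsets of the sphere have connected intersection and neither separates two given points, then their union does not separate these points.

\subsection{Radial SLE$_6$}
Let $g_0$ map a simply connected domain conformally onto $\mathbb D$, and let $W$ be real and piecewise continuous. The radial Loewner equation
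$$\partial_tg_t=g_t\,\frac{e^{iW(t)}+g_t}{e^{iW(t)}-g_t}$$
defines conformal maps $g_t$ from decreasing subdomains onto $\mathbb D$. Put $f_t:=g_t^{-1}$. As long as it stays away from $e^{iW}$, the image $e^{i\theta}$ of a boundary point moves according to
\begin{equation}\label{eq:flow}
\dot\theta=\cot\frac{\theta-W}{2}.
\end{equation}
If the maps $f_0$ converge locally uniformly and the functions $W$ converge uniformly on $[0,T]$, then $f_t(z)$ converges uniformly on compact subsets of $[0,T]\times\mathbb D$. This is Gronwall's inequality for the reversed flow, along which $|z|$ decreases.

Now let $g_0:D\to\mathbb D$ satisfy $g_0(b)=0$ and $g_0'(b)>0$, and take $W(t)=w+\sqrt6B_t$ with $B$ a standard Brownian motion. Almost surely the limit
\begin{equation}\label{eq:trace}
\gamma(t):=\lim_{u\downarrow0}f_t\big((1-u)e^{iW(t)}\big)
\end{equation}
exists for all $t$ and is continuous in $t$ \cite{RS05,Law05}, and it tends to $b$ as $t\to\infty$ \cite{Law13}. The curve $\gamma$ is radial SLE$_6$ in $D$ from $f_0(e^{iw})$ to $b$.

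\subsection{Percolation}
Color the hexagons blue or yellow by independent fair coins. By the Russo--Seymour--Welsh theorem (see \cite{Wer07}), there is $q<1$ such that for $r\geq10\delta$ a blue path crosses a given annulus with radii $2r$ and $3r$ with probability at most $q$. The BK inequality \cite{BK85} bounds the probability of $k$ disjoint blue crossings by $q^k$. Independence of disjoint annuli gives $c_0,\alpha>0$ such that
\begin{equation}\label{eq:arm}
P\big(\text{a monochromatic path joins }\partial B(x,r)\text{ to }\partial B(x,R)\big)\leq c_0(r/R)^\alpha
\end{equation}
for $10\delta\leq r<R$.

Let $V$ be a union of hexagons bounded by a Jordan curve, and let $\varphi:V\to\overline{\mathbb D}$ be conformal with $\varphi(b_\delta)=0$. Let $v,x_1,x_2,x_3\in\partial V$ have images $e^{iW},e^{i\theta_1},e^{i\theta_2},e^{i\theta_3}$, where $W<\theta_1<\theta_2<\theta_3<W+2\pi$. Let $p(V,v)$ be the probability that a blue path in $V$ joins the counterclockwise arcs $[v,x_1]$ and $[x_2,x_3]$. Set
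$$y_j:=\cot\frac{\theta_j-W}2,\qquad\lambda:=\frac{y_2-y_3}{y_1-y_3},\qquad G(W,\theta):=c\int_0^\lambda\frac{du}{(u(1-u))^{2/3}},$$
with $c$ chosen so that $G=1$ when $\lambda=1$. The Cardy--Smirnov formula says that for each $\rho>0$,
\begin{equation}\label{eq:cardy}
p(V,v)=G(W,\theta)+o(1)\qquad\text{as }\delta\downarrow0,
\end{equation}
uniformly over $B(b_\delta,\rho)\subseteq V\subseteq D$ and over marked points whose images are at least $\rho$ apart. For sequences of marked domains converging in the Carath\'eodory sense, this is \cite[Theorem 1]{KS21}. The uniform statement follows because the maps $\varphi^{-1}$ form a normal family with nonconstant limits.

\section{Coloring the radial exploration process}\label{seccol}
The two hexagons containing $a_\delta$ meet $\partial D$. We replace $\gamma_\delta[0,1/2]$ by an arc through the interior of one of them, which starts on $\partial D$ and otherwise lies in $D$. This moves $\gamma_\delta$ by at most $2\delta$, and makes it a simple curve meeting $\partial D$ only at time $0$. Put
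$$\Gamma_n:=(\mathbb C\setminus D)\cup\gamma_\delta[0,n].$$
A hexagon of $D_\delta$ is \textit{free} at time $n$ if it misses $\Gamma_n$. By the maximality of $D_\delta$, any hexagon that meets $D_\delta$ and misses $\Gamma_n$ is free. Since $\Gamma_n$ is connected and unbounded, it lies outside every Jordan curve that it does not meet. In particular,
\begin{equation}\label{eq:free}
\text{a lattice loop in $D_\delta\setminus\Gamma_n$ surrounds only free hexagons.}
\end{equation}

A \textit{configuration} is a set of half-edges of $D_\delta$ in which $\gamma_\delta(1/2)$ and $b_\delta$ have odd degree, and all other vertices and mid-edges have even degree. It is a disjoint union of loops and of one simple path joining these two points. We attach $\gamma_\delta[0,1/2]$ to this path.

\begin{lemma}\label{lemcolor}
The path of a uniformly chosen configuration $\xi$ has the law of $\gamma_\delta$. Identify the two, and condition on $\gamma_\delta[0,n]$. Let $H$ be a set of free hexagons such that none of them contains $b_\delta$ and no circuit of them surrounds $b_\delta$. Then $H$ can be colored by independent fair coins in such a way that adjacent hexagons of $H$ differ in color exactly when their common edge is in $\xi$.
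\end{lemma}

\begin{proof}
Fix a possible initial segment $\gamma_\delta[0,n]$ and a completion $\omega$ of it. A configuration begins with this segment if and only if its symmetric difference with $\omega$ is a union of loops missing $\Gamma_n$. By \eqref{eq:free}, these configurations are exactly the sets $\omega\triangle\partial\sigma$, where $\sigma$ is a union of free hexagons, and different $\sigma$ give different configurations. When the walk has two choices at a vertex, both leave the same hexagons free. So the two choices are equally likely under $\xi$, which proves the first claim.

Given $\gamma_\delta[0,n]$, the set $\sigma$ is uniform. A circuit of $H$, drawn through the centers of its hexagons, surrounds neither end of $\omega$, so it crosses $\omega$ an even number of times. Hence there is a fixed coloring of $H$ that changes exactly across $\omega$. Reverse this coloring on $\sigma$.
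\end{proof}

A \textit{flank} of a lattice subarc of $\gamma_\delta$ is the sequence of hexagons along one of its two sides. Successive hexagons of a flank are equal or share an edge that is not in $\xi$. So a flank contained in $H$ is a monochromatic path.

\begin{lemma}\label{lemreturn}
Condition on $\gamma_\delta[0,n]$, where $n\geq1$. Let $10\delta\leq r<R$ and $b_\delta\notin B(x,R)\setminus B(x,r)$. Let $S\subseteq B(x,r)$ be a closed arc that meets $\gamma_\delta(n-1,n]$, and meets $\Gamma_{n-1}$ at most in an endpoint. Then the probability that after time $n$ the walk leaves $B(x,R)$ and later hits $S$ is at most $c_1(r/R)^\alpha$, where $c_1$ is an absolute constant.
\end{lemma}

\begin{proof}
We may assume $R\geq8r$. On this event, some subarc of the walk after time $n-1$ leaves $B(x,R)$ and meets $S$ exactly at its two ends. Together with part of $S$ it forms a Jordan curve $J$ that misses $\Gamma_{n-1}$. Take a portion of this subarc that crosses the annulus around $x$ with radii $2r$ and $R/2$, and consider its flank on the inner side of $J$.

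The hexagons of this flank lie in $A:=\{3r/2<|z-x|<R\}$, so they miss $S$ and $\gamma_\delta[n-1,n]$. Their interiors therefore lie inside $J$, so they also miss $\Gamma_{n-1}$. Thus the flank is contained in the set $H$ of free hexagons lying in $A$.

No circuit of $H$ surrounds $b_\delta$. This is clear if $b_\delta\notin B(x,R)$. If $b_\delta\in B(x,r)$, such a circuit would also surround the point $\gamma_\delta(n)$ of $\Gamma_n$, which is impossible. Now apply Lemma \ref{lemcolor} and \eqref{eq:arm}.
\end{proof}

Fix $\epsilon>0$ and cover $\partial D$ by closed subarcs $P_1,\dots,P_M$ of diameter at most $\epsilon/10$. Starting from $\gamma_\delta(0)$, cut the walk each time it reaches distance $\epsilon$ from the previous cut. Discard the resulting arcs that start in $B(b_\delta,3\epsilon)$, and list the others in chronological order as $P_{M+1},\dots,P_N$. We call $P_1,\dots,P_N$ the \textit{pieces}.

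\begin{lemma}\label{lempieces}
For each $\epsilon>0$, $\lim_{L\to\infty}\limsup_{\delta\downarrow0}P(N>L)=0$.
\end{lemma}

\begin{proof}
Let $r=\epsilon/5$. Finitely many disks $B(x,r)$ cover $\bar D$, so it is enough to treat one of them. Suppose that $k\geq2$ of the pieces $P_{M+2},\dots,P_N$ start in $B(x,r)$. Then $b_\delta\notin B(x,4r)$, and these pieces contain $k$ disjoint crossings of the annulus with radii $r$ and $4r$. The crossings cut the annulus into $k$ sectors, and each sector contains a flank crossing from radius $2r$ to radius $3r$.

If such a flank has a hexagon that is not in $D_\delta$, that hexagon meets one of $P_1,\dots,P_M$. This arc lies in the annulus and misses the crossings, so it is contained in the sector. Hence at least $k-M$ of these disjoint flanks lie in the set $H$ of hexagons of $D_\delta$ contained in $B(x,4r)$. By Lemma \ref{lemcolor} with $n=0$ they are monochromatic, and at least half of them have the same color. This has probability at most $2q^{(k-M)/2}$.
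\end{proof}

\section{Convergence to radial SLE$_6$}\label{secconv}

\subsection{The discrete Loewner chain}\label{secchain}
As long as both hexagons containing $b_\delta$ are free, let $V_n$ be the component of $b_\delta$ in the union of the hexagons free at time $n$. By \eqref{eq:free} it has no holes, so it is bounded by a Jordan curve. All continuations of $\gamma_\delta[0,n]$ first meet $V_n$ at the same vertex $v_n$. Otherwise, two of them and an arc of $\partial V_n$ would contain a loop in $D_\delta\setminus\Gamma_n$ that surrounds the hexagons of $V_n$ and at least one more. By \eqref{eq:free}, this would contradict the maximality of $V_n$.

If $\gamma_\delta(n+1/2)\neq v_n$, then $(V_{n+1},v_{n+1})=(V_n,v_n)$. If $\gamma_\delta(n+1/2)=v_n$, then the unique hexagon $h$ of $V_n$ at $v_n$ stops being free. Since $V_n$ has no holes, $I:=h\cap V_{n+1}$ is a single arc, and it is a crosscut of $V_n$ that cuts off $V_{n+1}$. Let $e^+$ and $e^-$ be the ends of $I$ reached first by following $\partial V_n$ from $v_n$ counterclockwise and clockwise, respectively. Both routes are possible continuations of the walk. Hence
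\begin{equation}\label{eq:step}
v_{n+1}=e^+\text{ or }v_{n+1}=e^-,\text{ each with conditional probability }1/2.
\end{equation}

Let $\varphi_n:V_n\to\overline{\mathbb D}$ be conformal with $\varphi_n(b_\delta)=0$ and $\varphi_n'(b_\delta)>0$, and let $t_n:=\log(\varphi_n'(b_\delta)/\varphi_0'(b_\delta))$. Slitting $V_n$ along $I$ interpolates between $\varphi_n$ and $\varphi_{n+1}$. By Loewner's theorem we obtain a chain $g_t^\delta$ with $g_{t_n}^\delta=\varphi_n$, whose driving function $W^\delta$ is continuous between the times $t_n$. At these times we define $W^\delta$ by $e^{iW^\delta(t_n)}=\varphi_n(v_n)$.

Fix $T>0$. By Koebe's theorem there is $\rho=\rho(T)>0$ such that, for small $\delta$, $B(b_\delta,\rho)\subseteq V_n$ whenever $t_n\leq T+1$. The following bounds are uniform over such $n$. The connected set $V_n\setminus V_{n+1}$ contains $v_n$, and it can be reached from $b_\delta$ only through $h$. By Beurling's estimate \cite[Chapter 3]{Law05}, its image under $\varphi_n$ has diameter $o(1)$. A radial hull of small diameter $\ell$ is generated in time $O(\ell^2)$ by a driving function of oscillation $O(\ell)$ \cite[Lemma 2.1]{LSW04}. So $t_{n+1}-t_n=o(1)$, and $e^{iW^\delta}$ stays within $o(1)$ of $\varphi_n(v_n)$ on $(t_n,t_{n+1})$. By \eqref{eq:flow}, points of the circle at any fixed distance from $\varphi_n(v_n)$ move by $o(1)$, which confines $\varphi_{n+1}(v_{n+1})$ to within $o(1)$ of $\varphi_n(v_n)$ as well. We can therefore choose the branch of $W^\delta$ so that $W^\delta(0)\in[0,2\pi)$ and
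\begin{equation}\label{eq:small}
t_{n+1}-t_n=o(1),\qquad\sup_{t\in[t_n,t_{n+1}]}|W^\delta(t)-W^\delta(t_n)|=o(1).
\end{equation}
Since the walk eventually reaches $b_\delta$, the chain is defined beyond time $T+1$.

\subsection{The driving function}

\begin{proposition}\label{propdrive}
As $\delta\downarrow0$, $W^\delta-W^\delta(0)$ converges in law to $\sqrt6B$ in the uniform norm on $[0,T]$.
\end{proposition}

\begin{proof}
Write $W=W^\delta$. Fix a small $\epsilon>0$, and let $\delta$ be small depending on $\epsilon$. Condition on $\gamma_\delta[0,m]$, where $t_m\leq T$. Let $m'$ be the first $n>m$ with $|W(t_n)-W(t_m)|\geq\epsilon$ or $t_n-t_m\geq\epsilon^2$, and let $\Delta$ denote increments from $t_m$ to $t_{m'}$. By \eqref{eq:small}, $\Delta t\leq2\epsilon^2$ and $W$ stays within $2\epsilon$ of $W(t_m)$ on this interval. We claim that
\begin{equation}\label{eq:moments}
E[\Delta W]=O(\epsilon^3),\qquad E[(\Delta W)^2-6\Delta t]=O(\epsilon^3).
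\end{equation}

Mark $x_1,x_2,x_3\in\partial V_m$ so that, with $v=v_m$, the triple $(y_1,y_2,y_3)$ is either $(1,0,-1)$ or $(3,2,1)$. By \eqref{eq:flow}, the image of $[x_1,x_3]$ stays away from $e^{iW}$ up to time $t_{m'}$. So this arc remains on $\partial V_n$, the removed hexagons do not touch it, and $\Delta\theta_j=y_j\Delta t+O(\epsilon^3)$.

Consider a step that removes a hexagon $h$. In percolation on $V_n$, the crossing probability given that $h$ is blue equals $p(V_{n+1},e^-)$, because $I$ then becomes part of the starting arc. Given that $h$ is yellow, it equals $p(V_{n+1},e^+)$. By \eqref{eq:step}, $p(V_n,v_n)$ is thus a martingale for $m\leq n\leq m'$. Hence \eqref{eq:cardy} gives $E[\Delta G]=o(1)$.

Put $s:=y_1+y_2+y_3$ and $\mathcal L:=\sum_jy_j\partial_{\theta_j}$. From $\partial_Wy_j=(1+y_j^2)/2$ and $\mathcal Ly_j=-(y_j+y_j^3)/2$ we get $\partial_W\log\lambda=(y_2-y_1)/2$ and $\mathcal L\log\lambda=-s(y_2-y_1)/2$. Therefore
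$$\partial_WG=-\frac c2\big[(y_1-y_2)(y_2-y_3)(y_1-y_3)\big]^{1/3},\qquad\partial_W^2G=\frac s3\,\partial_WG,\qquad\mathcal LG=-s\,\partial_WG.$$
Taylor's formula now reads
$$\Delta G=\partial_WG\cdot\Big(\Delta W+\frac s6\big((\Delta W)^2-6\Delta t\big)\Big)+O(\epsilon^3).$$
Our two triples have $s=0$ and $s=6$, and \eqref{eq:moments} follows.

Let $n_0=0$ and $n_{k+1}=n_k'$, with corresponding increments $\Delta_k$, and stop at the first index $K$ with $t_{n_K}>T$. Write $E_k$ for expectation given $\gamma_\delta[0,n_k]$. Since $(\Delta_kW)^2+\Delta_kt\geq\epsilon^2$, \eqref{eq:moments} gives $E_k[\Delta_kt]\geq\epsilon^2/8$. Hence $E[K]\leq8(T+1)/\epsilon^2$. By optional stopping,
$$X(t):=\sum_{k:\,0<t_{n_k}\leq t}\big(\Delta_kW-E_k[\Delta_kW]\big),\qquad0\leq t\leq T,$$
is a martingale. Its jumps are $O(\epsilon)$, and it differs from $W-W(0)$ by $O(\epsilon+\epsilon^3K)$. The partial sums of $(\Delta_kW)^2-6\Delta_kt$ have predictable part $O(\epsilon^3K)$ and martingale part of variance $O(\epsilon^4E[K])$. So if $\epsilon=\epsilon(\delta)$ tends to $0$ slowly enough, then $X-(W-W(0))$ tends to $0$ uniformly and the quadratic variation of $X$ tends to $6t$, both in probability. Martingales with uniformly vanishing jumps and this limiting quadratic variation converge in law to $\sqrt6B$ \cite[Theorem 7.1.4]{EK86}.
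\end{proof}

\subsection{The position of the tip}
Let $F_\delta(\epsilon,\eta)$ be the event that, for some $m$, a crosscut $C$ of $V_m$ of diameter at most $\eta$ separates $v_m$ from $b_\delta$, while both $\gamma_\delta(m)$ and $b_\delta$ are at distance more than $10\epsilon$ from $C$.

\begin{proposition}\label{proptip}
For each $\epsilon>0$, $\lim_{\eta\downarrow0}\limsup_{\delta\downarrow0}P(F_\delta(\epsilon,\eta))=0$.
\end{proposition}

\begin{proof}
Take $10\delta\leq\eta\leq\epsilon/10$, with $\eta$ so small that disjoint arcs among $P_1,\dots,P_M$ are more than $2\eta$ apart. For $i<j$, let $\tau_{ij}$ be the first $n\geq1$, if there is one, such that some arc of diameter at most $2\eta$ joins $P_i$ to $P_j\cap\gamma_\delta(n-1,n]$ and meets $\Gamma_n$ only at its ends. This is a stopping time. Choose such an arc $S_{ij}$ as a function of $\gamma_\delta[0,\tau_{ij}]$, and let $x_{ij}$ be its end on $P_j$. Note that $|x_{ij}-b_\delta|\geq2\epsilon$.

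Call $(i,j)$ \textit{bad} if after time $\tau_{ij}$ the walk leaves $B(x_{ij},\epsilon)$ and later hits $S_{ij}$. By Lemma \ref{lemreturn}, for every $L$,
$$P(\text{some pair is bad})\leq P(N>L)+c_1L^2(3\eta/\epsilon)^\alpha.$$
In view of Lemma \ref{lempieces}, it suffices to find a bad pair on $F_\delta(\epsilon,\eta)$. Let $m$ and $C$ be as in the definition of this event, and put $z:=\gamma_\delta(m+1/2)$.

Each end of $C$ lies on a hexagon that is not free at time $m$. Prolong $C$ at both ends through the interiors of these hexagons, until it first hits $\Gamma_m$. This gives a path $C'$ of diameter at most $2\eta$. Since $\partial D\cup\gamma_\delta[0,m]$ is path-connected and misses $V_m$, the set $\Gamma_m\cup C'$ contains a Jordan curve whose intersection with $V_m$ is $C$. The two components of $V_m\setminus C$ lie on opposite sides of this curve. Moreover, the walk from $z$ to $v_m$ misses $\Gamma_m\cup C'$. Hence
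\begin{equation}\label{eq:sep}
\Gamma_m\cup C'\text{ separates $z$ from $b_\delta$.}
\end{equation}

The ends of $C'$ are more than $9\epsilon$ from $b_\delta$, so they lie on pieces $P_i$ and $P_j$ with $i\leq j$. For an end on $\partial D$ we choose one of $P_1,\dots,P_M$. If $P_i$ meets $P_j$, let $S:=\emptyset$. Otherwise $j>M$, and $C'$ ends at a point $\gamma_\delta(u)\in P_j$ with $0<u\leq m$. An arc contained in $C'$ then shows that $\tau_{ij}\leq\lceil u\rceil\leq m$, and we let $S:=S_{ij}$. In both cases
$$Q:=\big((P_i\cup P_j)\cap\Gamma_m\big)\cup S$$
is connected.

Apply Janiszewski's theorem to $\Gamma_m\cup S\cup\{\infty\}$ and $Q\cup C'$. Their intersection is $Q$, and by \eqref{eq:sep} their union separates $z$ from $b_\delta$. The second set does not separate these points, since it lies in a disk of radius $3\epsilon$ centered on $C$. So the first set does. The rest of the walk joins $z$ to $b_\delta$ without meeting $\Gamma_m$, and must therefore hit $S$. Thus $S=S_{ij}$. Since $z\notin B(x_{ij},\epsilon)$, the pair $(i,j)$ is bad.
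\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
It is enough to consider a sequence $\delta\downarrow0$ along which the deterministic angles $W^\delta(0)$ converge to some $w$. Let $\gamma$ be the radial SLE$_6$ in $D$ driven by $W=w+\sqrt6B$. We show that $\gamma_\delta$ converges in law to $\gamma$. Since $\gamma_\delta(0)\to a$, this also shows that $\gamma$ starts at $a$.

Let $R>0$, and choose the following in order:
\begin{itemize}
\item $r<R$ with $c_1(r/R)^\alpha<R$;
\item $T$ such that $\gamma[T,\infty)\subseteq B(b,r/4)$ with probability at least $1-R$;
\item $\epsilon<\min\{r,\rho(T)\}/50$;
\item $\eta<\epsilon$ with $\limsup_{\delta\downarrow0}P(F_\delta(\epsilon,\eta))<R$, using Proposition \ref{proptip}.
\end{itemize}
By Proposition \ref{propdrive} and Skorokhod's representation theorem, we may couple the walks with $\gamma$ so that $W^\delta\to W$ uniformly on $[0,T]$ almost surely. Carath\'eodory's kernel theorem gives $\varphi_0^{-1}\to f_0$. Hence $f_t^\delta:=(g_t^\delta)^{-1}$ converges to $f_t$ uniformly on compact subsets of $[0,T]\times\mathbb D$. We claim that almost surely, for all sufficiently small $\delta$ for which $F_\delta(\epsilon,\eta)$ fails,
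\begin{equation}\label{eq:close}
|\gamma_\delta(n)-\gamma(t_n)|\leq12\epsilon\qquad\text{whenever }t_n\leq T.
\end{equation}

Suppose not, and take a subsequence of counterexamples $(\delta,n)$ with $t_n\to t$. By \eqref{eq:trace}, we can fix $u_0\in(0,1)$ such that
$$\frac{2\pi\operatorname{area}(D)}{\log(1/u_0)}<\eta^2\qquad\text{and}\qquad\big|f_t((1-u)e^{iW(t)})-\gamma(t)\big|<\frac\epsilon2\quad\text{for }0<u\leq\sqrt{u_0}.$$
Let $C_u$ be the image under $\varphi_n^{-1}$ of $\overline{\mathbb D}\cap\partial B(\varphi_n(v_n),u)$. It is a crosscut of $V_n$ separating $v_n$ from $b_\delta$. The Cauchy--Schwarz inequality gives the usual length--area bound
$$\int_{u_0}^{\sqrt{u_0}}\operatorname{length}(C_u)^2\,\frac{du}u\leq\pi\operatorname{area}(D).$$
So $C_u$ has length at most $\eta$ for some $u\in[u_0,\sqrt{u_0}]$. Its distance from $b_\delta$ is at least $\rho-\eta>10\epsilon$. Since $F_\delta(\epsilon,\eta)$ fails, $\gamma_\delta(n)$ is within $10\epsilon$ of $C_u$. On the other hand, $C_u$ contains the point $f_{t_n}^\delta((1-u)e^{iW^\delta(t_n)})$, which is within $\epsilon/2+o(1)$ of $\gamma(t)$. Therefore
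$$|\gamma_\delta(n)-\gamma(t_n)|\leq10\epsilon+\eta+\epsilon/2+o(1).$$
This contradiction proves \eqref{eq:close}.

It remains to control the end of the walk. Apply Lemma \ref{lemreturn} at the step in which the walk first hits $\partial B(b_\delta,r/2)$, with $x=b_\delta$ and with $S$ the radius from the hitting point to $b_\delta$. The walk ends on $S$. So with probability at least $1-R$, it never leaves $B(b_\delta,R)$ after this step.

Suppose that this event occurs, that $\gamma[T,\infty)\subseteq B(b,r/4)$, and that \eqref{eq:close} holds. Let $n^*$ be the last $n$ with $t_n\leq T$. By \eqref{eq:small}, \eqref{eq:close} and the continuity of $\gamma$,
$$d\big(\gamma_\delta[0,n^*],\gamma[0,T]\big)\leq12\epsilon+o(1).$$
In particular $\gamma_\delta(n^*)\in B(b_\delta,r/2)$ for small $\delta$. The remainder of $\gamma_\delta$ then lies in $B(b_\delta,R)$, and the remainder of $\gamma$ lies in $B(b,r/4)$. We conclude that in this coupling
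$$\limsup_{\delta\downarrow0}P\big(d(\gamma_\delta,\gamma)>2R\big)\leq3R.$$
Since $R$ was arbitrary, $\gamma_\delta$ converges in law to $\gamma$. \qed

\end{document}
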